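\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\Ap}{\bA_f^{(p)}}
\newcommand{\oY}{\overline{Y}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\uA}{\underline{A}}
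\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\im}{im}

\title[A short proof of a Jacquet-Langlands relation]{A Short Proof of the mod $p$ Geometric Jacquet-Langlands Relation at Ramified Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a quaternion algebra over a totally real field $F$, split above a prime $p$ that may ramify in $F$. Micolet showed that the smooth strata in the special fiber of the Iwahori level Pappas-Rapoport model attached to $B$, the bottom ones excepted, are products of $\bP^1$-bundles over other quaternionic Shimura varieties. We give a short proof of this theorem, in the same generality, and of its consequence for Goren-Oort strata. Once Pappas-Rapoport filtrations are read as chains of lattices, the theorem comes down to a reindexing of such chains, which we apply once to Dieudonn\'e modules and once to square-zero deformations.
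\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Modular curves}
By Deligne and Rapoport \cite{DR}, the reduction mod $p$ of a modular curve with $\Gamma_0(p)$-level consists of two copies of the curve of level prime to $p$, which cross at the supersingular points. These points form the Shimura set of a definite quaternion algebra, compatibly with Hecke operators \cite{Ser}. This is the first case in which a stratum of one Shimura variety is described by the Shimura variety of another group.

\subsection{Quaternionic Shimura varieties at unramified primes}
For $p$ unramified in a totally real field $F$, Goren and Oort \cite{GO} stratified the Hilbert modular variety mod $p$ by the vanishing of partial Hasse invariants. After work of Helm \cite{Helm} on unitary groups, Tian and Xiao \cite{TX} identified these strata, and their quaternionic analogues, with $(\bP^1)^r$-bundles over quaternionic Shimura varieties. Diamond, Kassaei and Sasaki \cite{DKS} did the same for the top dimensional strata of Hilbert modular varieties at Iwahori level. Their method, called splicing, turns an isogeny $A_1\to A_2$ into a third abelian variety by taking each component of its Dieudonn\'e module from either $A_1$ or $A_2$.

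\subsection{Pappas-Rapoport models}
When $p$ ramifies, one uses the splitting models of Pappas and Rapoport \cite{PR}, whose stratifications in the Hilbert case appear in \cite{RX} and \cite{ERX}. Micolet \cite{Mic} defined the quaternionic versions and extended the results above to them, including the lower dimensional Iwahori strata. His theorem is the subject of this paper. More recently, van den Hove \cite{vdH} constructed correspondences between splitting models for much more general groups, following Xiao and Zhu \cite{XZ}. These concern the perfections of the special fibers, whereas the theorem below is an isomorphism of varieties. We know of no earlier proof of it other than that of \cite{Mic}.

\subsection{Overview of the paper}

\subsubsection{The statement}\label{statement}
Let $\Theta=\bigsqcup_{\fp\mid p}\Theta_\fp$ be the set of embeddings of $F$, with the shift $\phi$ that permutes each $\Theta_\fp$ cyclically (\S\ref{notation}). Let $B/F$ be a quaternion algebra whose ramification set $\Sigma$ has no place above $p$. Write $\Sigma_\infty\subset\Theta$ for the archimedean part of $\Sigma$, and $G_\Sigma$ for $B^\times$ as a group over $\bQ$. Let $\fP$ be a product of distinct primes above $p$ and put $\Theta_\fP=\bigsqcup_{\fp\mid\fP}\Theta_\fp$. We denote by $\oY$ and $\oY_0(\fP)$ the geometric special fibers of the Pappas-Rapoport models for $G_\Sigma$ of levels $U$ and $U_0(\fP)$. The latter has closed strata $\oY_0(\fP)_{\phi'(I),J}$, in the notation of \cite{Mic}. All definitions are recalled in sections \ref{tame} and \ref{iwahori}.

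We consider pairs $(I,J)$ such that
\begin{equation}\label{admissible}
I\cup J=\Theta_\fP\setminus\Sigma_\infty,\qquad
\Theta_\fp\setminus\Sigma_\infty\not\subset I\cap J\quad\text{for all }\fp\mid\fP.
\end{equation}
Call $\beta\in\Theta$ \emph{free} if it lies in exactly one of $I$ and $J$. By \eqref{admissible}, each cycle $\Theta_\fp$ with $\fp\mid\fP$ has a free element. So there is a unique function $t:\Theta\to\{1,2\}$ with
\begin{equation}\label{deft}
t_\beta=
\begin{cases}
1&\text{if }\beta\in I\setminus J\text{ or }\beta\notin\Theta_\fP,\\
2&\text{if }\beta\in J\setminus I,\\
t_{\phi(\beta)}&\text{if }\beta\in\Sigma_\infty\cap\Theta_\fP,\\
3-t_{\phi(\beta)}&\text{if }\beta\in I\cap J.
\end{cases}
\end{equation}
Put
\[
\Sigma_{IJ}=\Sigma\sqcup\{\beta\mid t_\beta\neq t_{\phi(\beta)}\},\qquad
R=\{\beta\text{ free}\mid t_\beta\neq t_{\phi(\beta)}\}.
\]
Since $t$ changes value an even number of times around a cycle, $\Sigma_{IJ}$ is the ramification set of a quaternion algebra $B_{IJ}$. Fix an isomorphism $\xi:B_{IJ}\otimes\bA_f\to B\otimes\bA_f$ of $\bA_{F,f}$-algebras and use it to identify levels and Hecke operators. Let $\oY_{IJ}$ be the geometric special fiber of level $U$ for $B_{IJ}$, with its rank two bundles $\cH_\beta$.

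\begin{thm}[{Micolet \cite[Theorem 1.6 and \S6.5.2]{Mic}}]\label{main}
Let $(I,J)$ satisfy \eqref{admissible}. For all sufficiently small open compact $U\subset G_\Sigma(\bA_f)$ containing $\cO_{B,p}^\times$, there are isomorphisms
\[
\oY_0(\fP)_{\phi'(I),J}\xrightarrow{\ \sim\ }\prod_{\beta\in R}\bP^1_{\oY_{IJ}}(\cH_\beta)
\]
that commute with the Hecke action of $G_\Sigma(\Ap)$ as $U$ varies. The product is fibered over $\oY_{IJ}$.
\end{thm}

\begin{thm}[{Micolet \cite[Theorem 1.7]{Mic}}]\label{mainGO}
Let $I=\Theta_\fP\setminus\Sigma_\infty$, and let $(I,J)$ satisfy \eqref{admissible}. The Goren-Oort stratum $\oY_J\subset\oY$ is Hecke equivariantly isomorphic to $\prod_{\beta\in R}\bP^1_{\oY_{IJ}}(\cH_\beta)$.
\end{thm}

Here are some examples, for $\Sigma=\varnothing$ and a single cycle $\Theta=\{1,2,3,4\}$.
\[
\begin{array}{|c|c|c|c|c|}
\hline
I&J&t&\Sigma_{IJ}&R\\ \hline
\{1,2,3\}&\{4\}&(1,1,1,2)&\{3,4\}&\{3,4\}\\
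\Theta&\{4\}&(1,1,1,2)&\{3,4\}&\{3\}\\
\Theta&\{3,4\}&(1,1,1,2)&\{3,4\}&\varnothing\\
\{2,3,4\}&\{1,2,3\}&(2,1,2,1)&\Theta&\{1,4\}\\ \hline
\end{array}
\]

\subsubsection{The method}
As usual, we first treat unitary Shimura varieties, which classify abelian varieties. A Dieudonn\'e module with a Pappas-Rapoport filtration amounts to one rank two lattice $M_\beta$ for each $\beta\in\Theta$, each a step away from the previous one. In this form the ramified case looks like the unramified one. A point of the stratum gives two such families $M^2_\beta\subset M^1_\beta$, and the isomorphism is
\[
L_\beta=M_\beta^{t_\beta}.
\]
Crossing a free $\beta$ involves the choice of a line in $L_\beta/\fp L_\beta$, and crossing any other $\beta\in\Theta_\fP$ involves no choice. The family $L$ remembers this line unless $\beta\in R$, which explains the $\bP^1$-bundles.

To pass from points to schemes, \cite{Mic} constructs morphisms in both directions by dividing by subgroup schemes. This uses the local structure of the Iwahori model, a theory of partial Raynaud group schemes, the full faithfulness of the crystalline Dieudonn\'e functor, and long case analyses of filtrations \cite[\S4.2.2, \S5, \S\S6.3--6.5]{Mic}. We need none of these. The bijection between lattice families holds over any local ring. Over Witt vectors it compares geometric points, and over $C[[u]]$ with $C$ Artinian it compares deformations. So the graph of the desired isomorphism, which is easy to write down, is \'etale and bijective over both sides. No smoothness or reducedness of the stratum is needed. The passage to quaternionic varieties also becomes formal, as we do not have to determine their connected components.

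\subsubsection{Sources and advice for the reader}
Splicing is due to \cite{DKS}. The choice of $t$, the splicing of filtrations, and the pointwise reconstruction of $A_1$ and $A_2$ are in \cite[\S\S6.1--6.3]{Mic}. The description of filtrations by lattices is that of \cite[\S6]{PR}; see \cite{vdH} for a Witt vector version. Comparing two varieties through a moduli space of isogenies, on points and on tangent spaces, is the strategy of \cite{Helm} and \cite{TX}. What we add is a single statement about lattices, Proposition \ref{splice}, that does all the work in both directions.

Sections \ref{tame} and \ref{iwahori} recall the construction of the objects in the statement, which is all that we take from \cite{Mic}. The case $B=M_2(F)$ is included, but we do not revisit its comparison with the classical Hilbert moduli problem. Section \ref{lattices} translates the moduli problems into lattices, and section \ref{JL} proves the theorems. An expert may read Lemma \ref{chains} and Definition \ref{ladderdef}, and then go to \S\ref{splicing}.

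\section{Tame Level Shimura varieties}\label{tame}

\subsection{Notation}\label{notation}
Put $k=\overline{\bF}_p$ and $W=W(k)$. Fixed embeddings of $\overline{\bQ}$ in $\bC$ and $\overline{\bQ}_p$ identify the real and $p$-adic embeddings of $F$. Let $\widehat\Theta_\fp$ be the set of embeddings $\theta:\cO_F/\fp\to k$, and let $\bF\subset k$ be a finite field containing all their images. Whenever $\theta$ is given, $\fp$ denotes its prime and $e$ the ramification index of $\fp$. Order the elements $\theta^1,\dots,\theta^e$ of $\Theta_\fp$ above $\theta$. Writing $\phi\theta$ for the composite of $\theta$ with Frobenius, set
\[
\theta^{e+1}=(\phi\theta)^1,\qquad \phi(\theta^i)=\theta^{i+1}\quad(1\le i\le e).
\]
Fix a totally positive $\varpi\in\cO_F$ that generates $\fP\cO_{F,(p)}$. We write $u$ for a uniformizer of $F_\fp$, and take $u=\varpi$ if $\fp\mid\fP$.

\subsection{Unitary Shimura varieties}

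\subsubsection{Shimura data}\label{data}
We follow \cite[\S2.2]{DKS} and \cite[\S2.2]{Mic}. Let $E/F$ be a CM extension, with conjugation $c$, in which the finite places of $\Sigma$ are inert and each $\fp\mid p$ splits as $\fq\fq^c$. Put $\fQ=\prod_{\fp\mid p}\fq$, and let $\tilde\beta$ be the lift of $\beta\in\Theta$ that induces $\fq$. Let $D=B\otimes_FE\simeq M_2(E)$, with the involution $x\mapsto\bar x$ given by the standard involution and $c$. Fix $\cO_{B,p}\simeq M_2(\cO_{F,p})$, and let $e_0=\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ in $\cO_{D,p}=\cO_{B,p}\otimes_{\cO_F}\cO_E$. With $T_F$ and $T_E$ the tori $F^\times$ and $E^\times$ over $\bQ$, the group $G'_\Sigma=(G_\Sigma\times T_E)/T_F$ acts on $D$ by right multiplication.

Choose a \emph{signature} $s:\Theta\to\{0,1,2\}$ with $s^{-1}(1)=\Theta\setminus\Sigma_\infty$. It determines a Deligne homomorphism for $G'_\Sigma$, of which we only need the value $\bj\in D\otimes\bR$ at $\sqrt{-1}$. The $\beta$-component of $\bj$ is $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in B\otimes_{F,\beta}\bR\simeq M_2(\bR)$ if $s_\beta=1$, and otherwise a central square root of $-1$ determined by $s_\beta$. Choose $\delta\in D\cap\cO_{D,p}^\times$ with $\bar\delta=-\delta$ such that, for
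\[
\psi(v,w)=\Tr_{E/F}\Tr_{D/E}(v\bar w\delta),
\]
the form $\psi(v\bar\bj,w)$ is positive definite at each real place. The adjoint of left multiplication by $x$ is left multiplication by $x^*=\delta^{-1}\bar x\delta$, so $*$ is a positive involution.

\subsubsection{The moduli problem}\label{moduli}
Let $U'\subset G'_\Sigma(\bA_f)$ be open compact, with $p$-component the image of $\cO_{B,p}^\times\times\cO_{E,p}^\times$. An \emph{object} over a locally Noetherian $\bF$-scheme $S$ consists of:
\begin{itemize}
\item an abelian scheme $A/S$ of dimension $4[F:\bQ]$ up to prime-to-$p$ isogeny, with an action of $D\cap\cO_{D,p}$;
\item a prime-to-$p$ quasi-polarization $\lambda$ whose Rosati involution induces $*$;
\item a $\pi_1$-invariant $(U')^p$-orbit of pairs of isomorphisms $\eta:D\otimes\Ap\to V^{(p)}A$ and $\epsilon:\bA_{F,f}^{(p)}\to\bA_{F,f}^{(p)}(1)$, linear over $D\otimes\Ap$ and $\bA_{F,f}^{(p)}$ respectively, under which the Weil pairing is $\Tr_{F/\bQ}\circ\,\epsilon\circ\psi$.
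\end{itemize}
One recovers the formulation of \cite{Mic} by choosing the member of the isogeny class whose Tate module is the image under $\eta$ of a fixed $U'$-stable lattice.

The $p$-divisible group $\cG(A)=e_0A[\fQ^\infty]$ has an action of $\cO_F$. Its de Rham module, the $\fQ$-part of $\cH^1_{\mathrm{dR}}(A/S)e_0$, decomposes as $\bigoplus_\theta H_\theta$. Each $H_\theta$ is locally free of rank two over $\cO_S[u]/u^e$ (as in \cite[Lemme 1.3]{Rap}) and contains the Hodge subbundle $\omega_\theta$. A \emph{flag of type $s$} in such a module is a sequence of subbundles
\[
0=\omega_\theta(0)\subset\omega_\theta(1)\subset\dots\subset\omega_\theta(e)
\]
whose $i$-th graded piece has rank $s_{\theta^i}$ and is killed by $u$. A \emph{filtered object} $\uA$ of type $s$ is an object with such a flag in each $H_\theta$, satisfying $\omega_\theta(e)=\omega_\theta$. For $\beta=\theta^i$ with $1\le i\le e$, put
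\[
\omega_\beta=\omega_\theta(i)/\omega_\theta(i-1)\ \subset\ \cH_\beta=u^{-1}\omega_\theta(i-1)/\omega_\theta(i-1).
\]
These are bundles of ranks $s_\beta$ and $2$. The conditions on $\Lie(A)$ imposed in \cite{Mic} are automatic, by Remark \ref{kottwitz}.

For $U'$ sufficiently small, filtered objects of type $s$ have a fine moduli scheme $\tY$, locally of finite type over $\bF$. The group $\cO_{F,(p),+}^\times$ acts on it by scaling $(\lambda,\epsilon)$, through a quotient that acts freely. The quotient scheme $\oY'$ is the special fiber of the unitary Pappas-Rapoport model. Levels are always taken small enough for this to hold and for the $\cH_\beta$ to descend to $\oY'$. An element $\gamma\in G'_\Sigma(\Ap)$ with $\gamma^{-1}U'_1\gamma\subset U'_2$ acts on level structures, and gives a finite \'etale map $\rho_\gamma$ from level $U'_1$ to level $U'_2$.

\subsection{Quaternionic Shimura varieties}\label{quat}
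Let $T^1_E$ be the norm one torus and let $\chi:G'_\Sigma\to T^1_E$ send $(b,y)$ to $y/y^c$. Together with the similitude character, $\chi$ identifies the abelian quotient of $G'_\Sigma$ with $T_F\times T_E^1$. The quaternionic models are defined by means of the map from the unitary model to the finite Shimura variety of this torus \cite[\S2.3]{DKS}, \cite[\S2.3.1]{Mic}. Its second component is a locally constant function
\begin{equation}\label{kappa}
\kappa:\oY'_k\to\Pi_{U'}:=T_E^1(\bQ)\backslash T^1_E(\bA_f)/\chi(U'),
\qquad \kappa\circ\rho_\gamma=\chi(\gamma)\kappa .
\end{equation}
Given $U$, take $U'$ to be the image of $U\times V_E$, for a small enough open compact $V_E\subset\bA_{E,f}^\times$ containing $\cO_{E,p}^\times$. Then
\[
\oY=\kappa^{-1}(1),
\]
and its bundles $\cH_\beta$, its strata and its Hecke action are obtained by restriction. In \cite{Mic} this is written as the fiber product $\oY'_k\times_{C_{\nu'(U')}}C_{\det U}$. The two agree because $V_E$ is required to have norm in $\det U$, so that $C_{\nu'(U')}=C_{\det U}\times\Pi_{U'}$.

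\subsection{The Goren-Oort stratification}\label{GO}
This subsection is only needed for Theorem \ref{mainGO}. For $\beta=\theta^i$, the essential Verschiebung \cite[\S3.2.1]{Mic} maps $\cH_{\phi(\beta)}$ to $\cH_\beta$ if $i<e$, and to $\cH_\beta^{(p)}$ if $i=e$. When $s_\beta\ne0$ it is $x\mapsto ux$, respectively $u^{e-1}x\mapsto V(x)$, so its image is $\omega_\beta$, respectively $\omega_\beta^{(p)}$. When $s_\beta=0$ it is the identity, respectively the inverse of Frobenius. Thus it is an isomorphism for $\beta\in\Sigma_\infty$.

For $\beta\notin\Sigma_\infty$, let $\beta^-$ be the previous element of its cycle outside $\Sigma_\infty$. Composing the maps above gives a surjection
\[
V_\beta:\cH_\beta\to\omega_{\beta^-}^{\otimes p^n}
\]
for some $n\ge0$. It commutes with isogenies that respect the actions and the flags. The partial Hasse invariant $h_\beta$ is the restriction of $V_\beta$ to $\omega_\beta$. The strata $\tY_J$, $\oY'_J$ and $\oY_J$ are cut out by the $h_\beta$ with $\beta\in J$.

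\section{Iwahori Level Structures}\label{iwahori}

Let $q:A\to A'$ be a $D$-linear quasi-isogeny of objects, and let $\mu\in F$ be totally positive. We say that $q$ has \emph{multiplier} $\mu$ if $q^\vee\lambda'q=\mu\lambda$ and $(\eta',\epsilon')=(q\eta,\mu\epsilon)$ as orbits. For filtered objects, possibly of different types, we call $q$ \emph{filtered} if it induces a homomorphism $\cG(A)\to\cG(A')$ and $q^*\omega'_\theta(i)\subset\omega_\theta(i)$ for all $\theta$ and $i$. It then induces maps $q^*:\cH'_\beta\to\cH_\beta$.

The scheme $\tY_0(\fP)$ classifies triples $(\uA_1,\uA_2,f)$, where $\uA_1$ and $\uA_2$ are points of $\tY$ and $f:A_1\to A_2$ is a quasi-isogeny of multiplier $\varpi$, such that:
\begin{itemize}
\item $f$ and $g=\varpi f^{-1}$ are filtered;
\item for $\fp\mid\fP$, the kernel of $f$ on $\cG(A_1)[\fp^\infty]$ has order $|\cO_F/\fp|$.
\end{itemize}
On $\fQ^c$-parts, $f$ and $g$ are the duals of $g$ and $f$ on $\fQ$-parts. So both are isogenies, and this is the moduli problem of \cite[\S4.2.1]{Mic}.

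Fix $(I,J)$ satisfying \eqref{admissible}. Let $X\subset\tY_0(\fP)$ be the closed subscheme on which
\begin{equation}\label{stratum}
f^*\omega_{2,\beta}=0\quad(\beta\in I),\qquad g^*\omega_{1,\beta}=0\quad(\beta\in J).
\end{equation}
The unitary stratum $\oY'_0(\fP)_{\phi'(I),J}$ is the quotient of $X$ by $\cO_{F,(p),+}^\times$. We pull $\kappa$ back to it along the projection to $\uA_1$. The quaternionic stratum $\oY_0(\fP)_{\phi'(I),J}$ is again $\kappa^{-1}(1)$ \cite[\S4.2.3, \S4.3.1]{Mic}.

\section{Chains of Lattices and Dieudonn\'e Theory}\label{lattices}

\subsection{Chains}
Fix $\theta$ and any function $s:\Theta\to\{0,1,2\}$, and write $s_i=s_{\theta^i}$. Let $(\Lambda,C)$ be one of the following:
\begin{itemize}
\item $\Lambda=\Lambda_\theta:=\cO_{F,\fp}\otimes_{W(\cO_F/\fp),\theta}W$ and $C=k$;
\item $\Lambda=C[[u]]$, where $C$ is a local $\bF$-algebra.
\end{itemize}
In both cases $\Lambda$ is local, $u$ is not a zero divisor, and $\Lambda/u^e=C[u]/u^e$. A \emph{lattice} in a free $\Lambda[1/u]$-module of rank two is the $\Lambda$-span of a basis. For $r\in\{0,1,2\}$, write $M\subset_rM'$ if $M'$ is obtained by dividing $r$ vectors of some basis of $M$ by $u$. Write $[M':M]=n$ if $\wedge^2M=u^n\wedge^2M'$. We use three elementary facts.
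\begin{itemize}
\item The map $M'\mapsto uM'/uM$ is a bijection from the lattices $M'\supset_rM$ to the direct summands of rank $r$ of $M/uM$.
\item If $M\subset_1M'$, then $M'\subset_1u^{-1}M$.
\item An inclusion of lattices of index $0$ is an equality.
\end{itemize}
A \emph{chain of type $s$} is a sequence of lattices $M_1\subset_{s_1}M_2\subset_{s_2}\dots\subset_{s_e}M_{e+1}$.

\begin{lem}\label{chains}
Fix $M_1$. The formula $\omega(i)=u^eM_{i+1}/u^eM_1$ gives a bijection from chains of type $s$ starting at $M_1$ to flags of type $s$ in $H=M_1/u^eM_1$. Division by $u^{e-1}$ identifies $\omega_{\theta^i}\subset\cH_{\theta^i}$ with $uM_{i+1}/uM_i\subset M_i/uM_i$.
\end{lem}

\begin{proof}
Let $i\le e$, and suppose that $M_1,\dots,M_i$ correspond to $\omega(0),\dots,\omega(i-1)$. We have $u^{e-1}M_i\subset M_1$. So the $u$-torsion of $H/\omega(i-1)=M_1/u^eM_i$ is $u^{e-1}M_i/u^eM_i\simeq M_i/uM_i$. As a $C$-module, this is a direct summand of $M_i/u^eM_i$, hence also of $M_1/u^eM_i$. The choices of $\omega(i)$ are therefore the summands of rank $s_i$ of $M_i/uM_i$, that is, the choices of $M_{i+1}$.
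\end{proof}

\begin{rem}\label{kottwitz}
In \cite{Mic}, each $\alpha\in\cO_E$ is required to act on $\Lie(A)$ with characteristic polynomial $\prod_\beta(x-\tilde\beta(\alpha))^{2s_\beta}(x-\tilde\beta^c(\alpha))^{4-2s_\beta}$, and to be killed by the same product with all non-zero exponents replaced by $1$. Every filtered object satisfies this. Indeed, $\Lie(A)$ is the sum of two copies of each $\omega_\theta^\vee$ and, with conjugate action, of each $H_\theta/\omega_\theta$. The characteristic polynomials are read off from the flag of $\omega_\theta$ and the $u$-adic filtration of $H_\theta$. If $n_r$ of the $s_i$ equal $r$, then $u^{-n_2}M_1\subset M_{e+1}\subset u^{n_0-e}M_1$. So $u^{e-n_0}$ kills $\omega_\theta$ and $u^{e-n_2}$ kills $H_\theta/\omega_\theta$, which is the second condition.
\end{rem}

\subsection{Geometric points}
We use classical Dieudonn\'e theory \cite[Chapter III]{Dem}. The contravariant functor $\bD$ is an anti-equivalence from $p$-divisible groups over $k$ to finite free $W$-modules with semilinear operators $\Phi$ and $V$ such that $\Phi V=V\Phi=p$. We normalize it so that $\bD/p\bD$ is the de Rham module, with Hodge subspace $V\bD/p\bD$.

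Let $A$ be an object over $k$, and write $\bD(\cG(A))[1/p]=\bigoplus_\theta\bV_\theta$. Each $\bV_\theta$ has dimension two over $\Lambda_\theta[1/u]$, and $\Phi:\bV_\theta\to\bV_{\phi\theta}$ is a bijection commuting with $u$. A family of chains $M_{\theta,\bullet}$ in the $\bV_\theta$ is \emph{closed} if
\[
\Phi M_{\theta,e+1}=M_{\phi\theta,1}\quad\text{for all }\theta.
\]

\begin{prop}\label{points}
Fix $A$ and $\mu$. Closed families of chains of type $s$ correspond bijectively to isomorphism classes of pairs $(\uA',q)$, where $\uA'$ is a filtered object of type $s$ over $k$ and $q:A\to A'$ is a quasi-isogeny of multiplier $\mu$. Here $M_{\theta,1}=q^*\bD(\cG(A'))_\theta$, and the flags are given by Lemma \ref{chains}.
\end{prop}

\begin{proof}
An abelian variety $A'$ up to prime-to-$p$ isogeny, with a quasi-isogeny $q:A\to A'$, is the same as a lattice in $\bD(A[p^\infty])[1/p]$ stable under $\Phi$ and $V$. The action, polarization and level structure of $A'$ are dictated by $q$ and $\mu$. They make $A'$ an object exactly when the lattice is $\cO_{D,p}$-stable and self-dual for the pairing defined by $\mu\lambda$. This pairing puts the $\fQ$-part and the $\fQ^c$-part in duality. By Morita equivalence, the pairs $(A',q)$ thus correspond to families of $\Lambda_\theta$-lattices $M_{\theta,1}\subset\bV_\theta$ whose sum is stable under $\Phi$ and $V$.

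By Lemma \ref{chains}, a filtration on $A'$ is an extension of these lattices to chains with $pM_{\theta,e+1}=VM_{\phi\theta,1}$, that is, to a closed family. Conversely, a closed family satisfies $pM_{\theta,e+1}\subset M_{\theta,1}\subset M_{\theta,e+1}$, so $\bigoplus_\theta M_{\theta,1}$ is automatically stable under $\Phi$ and $V$.
\end{proof}

\subsection{Deformations}
By a \emph{thickening} we mean a surjection $C\to C_0$ of Artinian local $k$-algebras with residue field $k$, whose kernel has square zero. We give the kernel its trivial divided powers. The following results hold for every $p$.
\begin{itemize}
\item (Serre-Tate and rigidity, \cite[Theorem 1.2.1, Lemma 1.1.3]{Katz}.) Lifting abelian schemes and their homomorphisms from $C_0$ to $C$ is equivalent to lifting those of their $p$-divisible groups. Quasi-isogenies lift uniquely.
\item (Grothendieck-Messing, \cite[Theorem V.1.6]{Mes}.) A $p$-divisible group $\cG_0$ over $C_0$ has a functorial free $C$-module $\bD(\cG_0)_C$, which is the de Rham module of each of its lifts. Taking Hodge submodules identifies the lifts of $\cG_0$ with the direct summands of $\bD(\cG_0)_C$ that lift the Hodge submodule of $\cG_0$. A homomorphism lifts if and only if it respects these summands.
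\end{itemize}
For an object $A_0$ over $C_0$, put $H^C_\theta=\bD(\cG(A_0))_{C,\theta}$. It is free of rank $2e$ over $C$, and by Nakayama's lemma it has two generators over $C[u]/u^e$. So it is free of rank two over that ring.

\begin{prop}\label{deform}
The lifts to $C$ of a filtered object $\uA_0$ of type $s$ correspond bijectively to the lifts of its flags to flags of type $s$ in the $H_\theta^C$. Given lifts of its source and target, a filtered quasi-isogeny $q_0$ lifts to a unique quasi-isogeny, with the same multiplier if it has one. The lift is filtered if and only if $q_0^*$ respects the lifted flags.
\end{prop}

\begin{proof}
The polarization identifies $A_0[p^\infty]$ with $\cG(A_0)^2\times(\cG(A_0)^2)^\vee$, and level structures lift uniquely. By Serre-Tate, lifting the object $A_0$ means lifting $\cG(A_0)$ with its $\cO_F$-action. By Grothendieck-Messing, this means lifting each $\omega_\theta$ to a $u$-stable summand of $H^C_\theta$, and the top step of a lifted flag is such a summand. The assertions on $q_0$ follow from the same two theorems.
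\end{proof}

\subsection{Ladders}
We now describe the stratum $X$. If $\fp\nmid\fP$, then $gf=\varpi$ is a unit at $\fp$, so $f$ simply identifies the $\fp$-parts of $\cG(A_1)$ and $\cG(A_2)$ together with their flags. Let $\theta$ lie over a prime $\fp\mid\fP$.

\begin{defn}\label{ladderdef}
A \emph{ladder} is a pair of chains $M^2_\bullet,M^1_\bullet$ of type $s$ with $M^2_1\subset_1M^1_1$, such that for $1\le i\le e$
\[
M^2_{i+1}=M^1_i\ \text{ if }\theta^i\in I,\qquad
M^1_{i+1}=u^{-1}M^2_i\ \text{ if }\theta^i\in J.
\]
The pairs $(M^2_i,M^1_i)$ are its \emph{rungs}.
\end{defn}

Every rung satisfies $M^2_i\subset_1M^1_i$. For the rung $i+1$, this follows from the displayed equations if $\theta^i\in I\cup J$. Otherwise $\theta^i\in\Sigma_\infty$, and this rung is $u^{-s_i/2}$ times the previous one.

\begin{lem}\label{ladder}
Let $M^2_\bullet,M^1_\bullet$ be chains of type $s$ with $M^2_1\subset_1M^1_1$. Let
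\[
f^*:M^2_1/u^eM^2_1\to M^1_1/u^eM^1_1,\qquad g^*:M^1_1/u^eM^1_1\to M^2_1/u^eM^2_1
\]
be induced by the inclusion and by $u$. Then $f^*$ and $g^*$ respect the flags and satisfy \eqref{stratum} if and only if the chains form a ladder.
\end{lem}

\begin{proof}
Respecting the flags means that $uM^1_i\subset M^2_i\subset M^1_i$ for all $i$, and this holds in a ladder. The conditions \eqref{stratum} read $M^2_{i+1}\subset M^1_i$ for $\theta^i\in I$, and $uM^1_{i+1}\subset M^2_i$ for $\theta^i\in J$. The chains have the same type, so $[M^1_i:M^2_i]=1$ for all $i$. The last two inclusions therefore have index $0$, and are equalities when they hold.
\end{proof}

By Cramer's rule, $M^2_i\subset M^1_i$ already implies $uM^1_i\subset M^2_i$. So it does not matter whether $g^*$ is required to respect the flags.

\begin{prop}\label{Xlattices}
\leavevmode
\begin{enumerate}
\item Let $M^1$ and $M^2$ be the closed families attached by Proposition \ref{points} to $(\uA_1,q_1)$ and $(\uA_2,q_2)$, of multipliers $1$ and $\varpi$. Then $(\uA_1,\uA_2,q_2q_1^{-1})$ lies in $X(k)$ if and only if the families form ladders at the primes dividing $\fP$ and agree at the others.
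\item Let $C\to C_0$ be a thickening, $x_0\in X(C_0)$, and $\fp\mid\fP$. There are $C[[u]]$-lattices $M^2_1\subset_1M^1_1$ and isomorphisms $H^C_{j,\theta}\simeq M^j_1/u^eM^j_1$ for $j=1,2$, under which $f^*$ and $g^*$ are as in Lemma \ref{ladder}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\fp\mid\fP$. The quasi-isogenies $f$ and $g$ are homomorphisms on the $\fp$-parts of $\cG$ exactly when $uM^1_{\theta,1}\subset M^2_{\theta,1}\subset M^1_{\theta,1}$ for all $\theta\in\widehat\Theta_\fp$. The families are closed and of the same type, so $n=[M^1_{\theta,1}:M^2_{\theta,1}]$ does not depend on $\theta\in\widehat\Theta_\fp$. The kernel of $f$ has order $|\cO_F/\fp|^n$, so the condition on it says that $n=1$. Now apply Lemma \ref{ladder}.

(2) This is the usual normal form, as in \cite[Appendix to Chapter 3]{RZ}. Both composites of $f^*$ and $g^*$ equal $u$. By (1), both maps are non-zero modulo the maximal ideal of $C[u]/u^e$. Choose $v_j\in H^C_{j,\theta}$ with $g^*v_1$ and $f^*v_2$ non-zero modulo this ideal. Modulo this ideal, $g^*$ kills $f^*v_2$ but not $v_1$, so $(v_1,f^*v_2)$ is a basis of $H^C_{1,\theta}$. Likewise $(g^*v_1,v_2)$ is a basis of $H^C_{2,\theta}$. In these bases $f^*=\mathrm{diag}(u,1)$ and $g^*=\mathrm{diag}(1,u)$. Take $M^1_1=\Lambda\oplus\Lambda$ and $M^2_1=u\Lambda\oplus\Lambda$.
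\end{proof}

\section{Geometric Jacquet-Langlands Relations mod \texorpdfstring{$p$}{p}}\label{JL}

\subsection{The auxiliary data}
With $t$ as in \eqref{deft}, define
\[
s'_\beta=s_\beta+t_\beta-t_{\phi(\beta)}.
\]
This is a signature for $\Sigma_{IJ}$. The set $\{\beta\mid t_\beta=2\}$ is the set $T'$ of \cite[\S6.1]{Mic}, and $\Sigma_{IJ}$, $R$ and $s'$ agree with the data used there.

We first arrange that the unitary moduli problems for $B$ and $B_{IJ}$ differ only in their signatures. This is essentially \cite[Lemma 5.4]{TX} and \cite[\S5.2.1]{DKS}; we include a proof since $p$ may ramify. Let $D_{IJ}=B_{IJ}\otimes_FE$, with the order $\xi^{-1}(\cO_{D,p})$ at $p$, and write $x\mapsto x^\natural$ for its bar involution.

\begin{lem}\label{PEL}
One can identify the $E$-algebras $D_{IJ}$ and $D$, and choose $\delta_{IJ}$ as in \S\ref{data} for the signature $s'$, so that the orders at $p$ and the involutions $*$ coincide. There are then an automorphism $m$ of the left module $D\otimes\Ap$ and an element $\varepsilon\in(\bA^{(p)}_{F,f})^\times$ such that
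\[
m(v\gamma)=m(v)\xi(\gamma),\qquad \psi(mv,mw)=\varepsilon\,\psi_{IJ}(v,w)
\]
for all $v,w,\gamma\in D\otimes\Ap$.
\end{lem}

\begin{proof}
Both algebras are isomorphic to $M_2(E)$. Maximal orders at $p$ are conjugate, so by weak approximation we can identify the algebras compatibly with these orders. By Skolem-Noether, $x^*=\delta_{IJ}^{-1}x^\natural\delta_{IJ}$ for some $\delta_{IJ}\in D^\times$. As $*$ is an involution, $\delta_{IJ}^\natural\delta_{IJ}^{-1}$ is an element of $E$ of norm one. By Hilbert's Theorem 90 we may rescale so that $\delta_{IJ}^\natural=-\delta_{IJ}$.

Both involutions preserve $\cO_{D,p}$, so $\delta_{IJ}$ normalizes it. Hence $\delta_{IJ}\cO_{D,p}=\mathfrak a\cO_{D,p}$ for a fractional ideal $\mathfrak a$ of $\cO_{E,p}$. Applying $\natural$ gives $\mathfrak a^c=\mathfrak a$, so $\mathfrak a$ comes from $F$.

Let $\bj$ be the element of \S\ref{data} for $s'$. At a real place, $x^\dagger=\bj^{-1}x^\natural\bj$ is a positive involution of $M_2(\bC)$, and we choose coordinates in which it is the conjugate transpose. The matrix $\zeta=\bj^\natural\delta_{IJ}$ is hermitian and $x^*=\zeta^{-1}x^\dagger\zeta$. Since $*$ is positive, $\zeta$ is definite, and hence so is the form $\psi_{IJ}(v\bj^\natural,w)=2\,\mathrm{Re}\Tr(vw^\dagger\zeta)$. Multiplying $\delta_{IJ}$ by an element of $F^\times$ with suitable signs and valuations, we make these forms positive and $\delta_{IJ}$ a unit at $p$.

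Finally, write $\xi(v)=h^{-1}vh$ with $h\in(D\otimes\Ap)^\times$, and put $m(v)=vh=h\xi(v)$. The first identity is clear. Since $\overline{\xi(w)}=\xi(w^\natural)$, we have
\[
\psi(mv,mw)=\Tr_{E/F}\Tr_{D/E}(vw^\natural\delta'),\qquad \delta'=\xi^{-1}(\bar h\delta h).
\]
The adjoint involution of this form is $*$, so $\delta'=\varepsilon\delta_{IJ}$ with $\varepsilon$ central. Both $\delta'$ and $\delta_{IJ}$ change sign under $\natural$, so $\varepsilon^c=\varepsilon$.
\end{proof}

The rule $(\eta,\epsilon)\mapsto(\eta\circ m,\varepsilon\epsilon)$ identifies the two notions of level structure, compatibly with Hecke operators and scaling. We may also use the same $e_0$ for both data: the two idempotents are conjugate under $\cO_{D,p}^\times$, and a conjugating element identifies the resulting flags and bundles. From now on, the scheme $\tY_{IJ}$ attached to $B_{IJ}$ classifies the objects of \S\ref{moduli} with filtrations of type $s'$.

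\subsection{Splicing}\label{splicing}
Let $\theta$ lie over $\fp\mid\fP$, and write $t_i=t_{\theta^i}$ for $1\le i\le e+1$. A \emph{marked chain} is a chain $L_\bullet$ of type $s'$, together with a lattice $K_i\supset_1L_i$ for each $i\le e$ with $\theta^i\in R$. By Lemma \ref{chains}, such a $K_i$ is the same as a line $uK_i/uL_i$ in $\cH_{\theta^i}$. The \emph{splice} of a ladder is
\begin{equation}\label{splicedef}
L_i=M^{t_i}_i\quad(1\le i\le e+1),\qquad K_i=M^{t_i}_{i+1}\quad(i\le e,\ \theta^i\in R).
\end{equation}
A family of ladders or of marked chains is \emph{closed} if its underlying families of chains are.

\begin{prop}\label{splice}
\leavevmode
\begin{enumerate}
\item Fix $M^2_1\subset_1M^1_1$. Splicing is a bijection from ladders with this first rung to marked chains starting at $M_1^{t_1}$.
\item In $\bigoplus_{\theta\in\widehat\Theta_\fp}\bV_\theta$, splicing is a bijection from closed families of ladders to closed families of marked chains.
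\end{enumerate}
\end{prop}

\begin{proof}
Suppose that the $i$-th rung is given, and put $L_i=M_i^{t_i}$. The second column of the following table lists the next rungs allowed by Definition \ref{ladderdef}. In it, $K_i$ is an arbitrary lattice with $L_i\subset_1K_i$. The remaining columns follow from \eqref{deft}.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|}
\hline
\theta^i\text{ lies in}&(M^2_{i+1},M^1_{i+1})&(t_i,t_{i+1})&s'_{\theta^i}&L_{i+1}=M_{i+1}^{t_{i+1}}\\ \hline
\Sigma_\infty&u^{-s_i/2}(M^2_i,M^1_i)&t_i=t_{i+1}&s_i&u^{-s_i/2}L_i\\ \hline
I\cap J&(M^1_i,\,u^{-1}M^2_i)&(1,2)&0&L_i\\
&&(2,1)&2&u^{-1}L_i\\ \hline
I\setminus J&(L_i,\,K_i)&(1,1)&1&K_i\\
&&(1,2)&0&L_i\\ \hline
J\setminus I&(K_i,\,u^{-1}L_i)&(2,2)&1&K_i\\
&&(2,1)&2&u^{-1}L_i\\ \hline
\end{array}
\]
The last two columns show that $L_\bullet$ has type $s'$. If $\theta^i$ is not free, the ladder and the marked chain each continue in exactly one way. If $\theta^i$ is free, each continues by the choice of $K_i$, which the marked chain records as its mark if $\theta^i\in R$ and as $L_{i+1}$ otherwise. Induction on $i$ gives (1).

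For (2), use $\Phi$ to identify position $e+1$ for $\theta$ with position $1$ for $\phi\theta$. A closed family then has one term for each $\beta\in\Theta_\fp$, and the splice of a closed family is closed. Conversely, take a closed family of marked chains and a free $\beta\in\Theta_\fp$, which exists by \eqref{admissible}. The table prescribes the rung at $\phi(\beta)$ in terms of $L_\beta$ and $K_\beta$ alone. It then prescribes in turn the rungs at $\phi^2(\beta),\dots,\beta$, and by the last column these rungs splice to the given lattices. One more step from $\beta$ returns the rung we began with, because that step depends only on $L_\beta$ and $K_\beta$. So exactly one closed family of ladders has the given splice.
\end{proof}

\subsection{Isomorphisms}

\subsubsection{The Unitary case}
Let $P=\prod_{\beta\in R}\bP^1_{\tY_{IJ}}(\cH_\beta)$. It classifies filtered objects $\uA$ of type $s'$ with line subbundles $\ell_\beta\subset\cH_\beta$ for $\beta\in R$. Let $Z$ be the functor of triples $(x,y,a)$, where $x=(\uA_1,\uA_2,f)$ is a point of $X$, $y=(\uA,(\ell_\beta))$ is a point of $P$, and $a:A_1\to A$ is a quasi-isogeny of multiplier $1$. With $b=fa^{-1}:A\to A_2$, we require:
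\begin{enumerate}
\item[(Z1)] $a$ and $b$ are filtered;
\item[(Z2)] $a^*:\cH_\beta\to\cH_{1,\beta}$ is an isomorphism if $t_\beta=1$, and $b^*:\cH_{2,\beta}\to\cH_\beta$ is an isomorphism if $t_\beta=2$;
\item[(Z3)] for $\beta\in R$, this isomorphism matches $\ell_\beta$ with $\omega_{t_\beta,\beta}$.
\end{enumerate}

The functor $Z$ is a scheme locally of finite type over $\bF$. To see this, normalize the abelian schemes by a lattice as in \S\ref{moduli}, so that $a$ is an isomorphism away from $p$. On the $\fQ$-part $a$ is a homomorphism, and on the $\fQ^c$-part it is dual to $a^{-1}=\varpi^{-1}gb$. So $pa$ is a homomorphism, and $Z$ is a subfunctor of the scheme $\underline{\mathrm{Hom}}(A_1,A)$, which is locally of finite type over $X\times P$. Being an isogeny compatible with the actions, polarizations and level structures is an open and closed condition, by rigidity. A quasi-isogeny of $p$-divisible groups is a homomorphism on a closed subscheme \cite[Proposition 2.9]{RZ}, so (Z1) is closed. Finally (Z2) is open and (Z3) is closed.

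At a prime $\fp\nmid\fP$, the conditions just say that $a$ and $b$ identify the $\fp$-parts of the three groups $\cG$ and their flags. The bijections below are then the identity at $\fp$, and we leave these primes out of the notation. At the other primes the conditions describe the graph of splicing:

\begin{lem}\label{graph}
Take a ladder and a marked chain with $M^2_1\subset L_1\subset M^1_1$, and let $b^*$ and $a^*$ be induced by these inclusions. Then \emph{(Z1)--(Z3)} hold at $\theta$ if and only if the marked chain is the splice of the ladder.
\end{lem}

\begin{proof}
We use Lemma \ref{chains}. Condition (Z1) says that $M^2_i\subset L_i\subset M^1_i$ for $i\le e+1$. Given this, (Z2) says by Nakayama's lemma that $L_i=M_i^{t_i}$ for $i\le e$. The lattices $L_{e+1}$ and $M_{e+1}^{t_{e+1}}$ are then nested, and both contain $L_e$ with index $s'_{\theta^e}$, so they are equal too. Condition (Z3) says that $K_i=M^{t_i}_{i+1}$.
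\end{proof}

\begin{thm}\label{unitary}
The projections $Z\to X$ and $Z\to P$ are isomorphisms. They induce $G'_\Sigma(\Ap)$-equivariant isomorphisms over $\bF$
\[
\Psi':\oY'_0(\fP)_{\phi'(I),J}\xrightarrow{\ \sim\ }\prod_{\beta\in R}\bP^1_{\oY'_{IJ}}(\cH_\beta).
\]
\end{thm}

\begin{proof}
We may check the first assertion over $k$.

\emph{Both projections are bijective on $k$-points.} Fix $x\in X(k)$. By Proposition \ref{Xlattices}(1) it gives a closed family of ladders in $\bD(\cG(A_1))[1/p]$. Apply Proposition \ref{points} to the pairs $(\uA,a)$. With Lemma \ref{graph}, it identifies the fiber of $Z(k)$ over $x$ with the set of closed families of marked chains that equal the splice of these ladders. There is exactly one.

Now fix $y\in P(k)$. It gives a closed family of marked chains in $\bD(\cG(A))[1/p]$. Apply Proposition \ref{points} to the pairs $(\uA_1,a^{-1})$ and $(\uA_2,b)$. By Proposition \ref{Xlattices}(1) and Lemma \ref{graph}, the fiber over $y$ is the set of closed families of ladders with this splice. By Proposition \ref{splice}(2), there is exactly one.

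\emph{Both projections are \'etale.} Let $C\to C_0$ be a thickening and $z_0=(x_0,y_0,a)\in Z(C_0)$. For each $\theta$, choose $C[[u]]$-lattices $M^2_1\subset_1M^1_1$ as in Proposition \ref{Xlattices}(2), and put $L_1=M_1^{t_1}$. Since $\cH_{\theta^1}\simeq H_\theta/uH_\theta$, condition (Z2) at $\theta^1$ and Nakayama's lemma show that $a^*$ or $b^*$ identifies the module $H^C_\theta$ of $A$ with $L_1/u^eL_1$. As $a^*b^*=f^*$, both $a^*$ and $b^*$ are then induced by the inclusions $M^2_1\subset L_1\subset M^1_1$.

Over $C_0[[u]]$, the point $x_0$ gives a ladder for each $\theta$, and $y_0$ gives its splice. By Proposition \ref{deform} and Lemmas \ref{chains}, \ref{ladder} and \ref{graph}:
\begin{itemize}
\item the lifts of $x_0$ to $C$ are the lifts of these ladders with first rungs $(M^2_1,M^1_1)$;
\item the lifts of $y_0$ are the lifts of these marked chains starting at $L_1$;
\item the lifts of $z_0$ are the pairs of such lifts in which the second is the splice of the first.
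\end{itemize}
The bijection of Proposition \ref{splice}(1) holds over both $C$ and $C_0$, and by \eqref{splicedef} it commutes with reduction. Hence every lift of $x_0$, and every lift of $y_0$, comes from a unique lift of $z_0$. This is the infinitesimal criterion for being \'etale \cite[17.14.2]{EGA}.

An \'etale morphism of schemes locally of finite type over $k$ that is bijective on $k$-points is an isomorphism. Indeed, its diagonal is an open immersion containing all $k$-points, so the morphism is a monomorphism. It is therefore an open immersion \cite[17.9.1]{EGA}, and it is surjective.

Thus $X\simeq Z\simeq P$. Hecke operators and $\cO_{F,(p),+}^\times$ act on $Z$ by acting on the three objects at once, and the projections are equivariant. Taking quotients by $\cO_{F,(p),+}^\times$ gives $\Psi'$.
\end{proof}

\subsubsection{The Quaternionic case}
It remains to make $\Psi'$ respect the functions $\kappa$. As in \cite[\S5.3]{DKS}, we correct it by central Hecke operators. We allow the operator to depend on the connected component, so that only \eqref{kappa} is used.

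\begin{proof}[Proof of Theorem \ref{main}]
Write $X_{U'}$ for the unitary stratum over $k$ at level $U'$. It carries two locally constant functions with values in $\Pi_{U'}$: its own $\kappa$, and the pullback $\kappa'$ under $\Psi'$ of the function \eqref{kappa} for $B_{IJ}$. Both are multiplied by $\chi(\gamma)$ under $\rho_\gamma$. So their ratios $r_{U'}=\kappa/\kappa'$ are invariant under all Hecke operators.

Let $U''\subset U'$ be an open normal subgroup with the same $p$-component. The map $X_{U''}\to X_{U'}$ is a finite \'etale cover, and $U'$ acts transitively on its fibers. So $r_{U''}$ descends to a locally constant function on $X_{U'}$. In the limit over $U''$ we obtain functions
\[
r:X_{U'}\to\Pi=\varprojlim\Pi_{U''}.
\]
They lift the $r_{U'}$, are constant on connected components, and satisfy $r\circ\rho_\gamma=r$.

The map $\chi:(\bA_{E,f}^{(p)})^\times\to\Pi$ is surjective. Indeed, by weak approximation and finiteness of the class group, $\bA_{E,f}^\times=E^\times\cO_{E,p}^\times\Omega$ for a compact subset $\Omega\subset(\bA_{E,f}^{(p)})^\times$. By Hilbert's Theorem 90, $\Omega$ maps onto each $\Pi_{U''}$, so its image in $\Pi$ is dense and compact.

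For each $w\in\Pi$, choose once and for all a preimage $y_w\in(\bA_{E,f}^{(p)})^\times$. Let $\sigma$ be the automorphism of $X_{U'}$ that equals $\rho_{y_w}$ on the open and closed subscheme $r^{-1}(w)$. Since the $y_w$ are central and $r$ is invariant, $\sigma$ commutes with every $\rho_\gamma$. By construction,
\[
\kappa'\circ\sigma=r_{U'}\,\kappa'=\kappa.
\]
So $\Psi'\circ\sigma$ restricts to an isomorphism between the fibers over $1$. For $U'$ the image of $U\times V_E$, these fibers are the two sides of Theorem \ref{main}. The isomorphisms commute with all $\rho_\gamma$ for $\gamma\in G_\Sigma(\Ap)$. Taking $\gamma=1$ shows that they do not depend on $V_E$.
\end{proof}

\subsubsection{The Goren-Oort strata}

\begin{proof}[Proof of Theorem \ref{mainGO}]
Write $X_{I,J}$ for $X$, and let $\pi$ be the projection to $\uA_1$. The pair $(I,\varnothing)$ also satisfies \eqref{admissible}. For this pair $t=1$, $s'=s$ and $R=\varnothing$, and $(x,\uA_1,\mathrm{id})$ is a point of $Z$ for every $x$. By Theorem \ref{unitary}, $\pi:X_{I,\varnothing}\to\tY$ is an isomorphism.

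We claim that it carries $X_{I,J}$ onto $\tY_J$. It is enough to compare the points of these closed subschemes over Artinian local $k$-algebras with residue field $k$. Take such a point of $X_{I,\varnothing}$, and let $\beta=\theta^i\in I$. By Proposition \ref{Xlattices}(2) with $C=C_0$, the point is described at $\theta$ by a ladder. Inside $\cH_{1,\beta}$ we get
\[
\ker g^*=\im f^*=M^2_i/uM^1_i,
\]
a direct summand of rank one. The map $V_\beta$ of \S\ref{GO} commutes with $f^*$, and $f^*$ kills $\omega_{2,\beta^-}$ because $\beta^-\in I$. So $\im f^*\subset\ker V_\beta$. The latter is also a summand of rank one, hence $\ker V_\beta=\ker g^*$. Therefore $h_\beta=0$ if and only if $g^*\omega_{1,\beta}=0$, which proves the claim.

The map $\pi$ commutes with scaling, with Hecke operators and with $\kappa$. It thus induces a Hecke equivariant isomorphism $\oY_0(\fP)_{\phi'(I),J}\simeq\oY_J$, and Theorem \ref{main} applies.
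\end{proof}

\end{document}
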